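\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the refined threshold theorem]{A short proof of the refined threshold theorem for $(1+2)$-dimensional wave maps into surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawrie and Oh deduced from the Sterbenz--Tataru bubbling theorem that a degree zero wave map from $\R^{1+2}$ into a closed orientable surface is globally regular and scatters if its energy is below twice that of the ground state. In this note we reduce the deduction to one application of Fatou's lemma and the fact that an integrable entire function vanishes. The proof does not separate the bubble from its exterior, and it uses neither the removable singularity theorem, nor uniformization, nor the classification of harmonic spheres. We also record the form that the argument takes for the Yang--Mills equation on $\R^{1+4}$.
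\end{abstract}

\maketitle

\section{Introduction}

This note concerns finite energy wave maps
\[
\Phi : \R^{1+2} \to \NN
\]
from Minkowski space into a closed Riemannian surface $\NN$. A nonconstant finite energy harmonic map $\R^2 \to \NN$ is a static solution which does not scatter. One of least energy is called a \emph{ground state} and is denoted by $Q$.

The \emph{threshold theorem} of Sterbenz and Tataru \cite{ST1, ST2} gives global regularity and scattering below the energy of $Q$; see Krieger and Schlag \cite{KS} and Tao \cite{Tao} for hyperbolic targets. Lawrie and Oh \cite{LO} showed that the topological degree can be used to double the threshold. Our purpose is to give a simpler proof of their result, which is stated precisely in Theorem~\ref{t:main}.

\begin{thm}[Lawrie--Oh, simple version] \label{t:simple}
A smooth degree zero wave map into a closed orientable surface is globally regular and scatters, provided that its energy is less than twice the energy of the ground state.
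\end{thm}

We first fix the setting. Let $\NN$ be oriented and isometrically embedded in $\R^N$. A smooth map $\Phi$ into $\NN$ is a \emph{wave map} if $\Box \Phi \perp T_\Phi \NN$, and a time-independent map $\psi$ is \emph{harmonic} if $\Delta \psi \perp T_\psi \NN$. The initial data $(\Phi_0, \Phi_1) = (\Phi, \p_t \Phi)|_{t=0}$ are always smooth, with $\Phi_1(x) \in T_{\Phi_0(x)}\NN$ and with finite energy
\[
\E[\Phi_0, \Phi_1] = \frac12 \int_{\R^2} |\nabla \Phi_0|^2 + |\Phi_1|^2 \, \ud x .
\]
The energy is conserved. As in \cite{LO}, \emph{scattering} means that the space-time norm $S$ of \cite{ST1} is finite.

Our starting point is the same as that of \cite{LO}.

\begin{thm}[Sterbenz--Tataru bubbling] {\rm \cite[Theorems 1.3 and 1.5]{ST2}, \cite{ST1}} \label{t:st}
Let $\Phi$ be a smooth finite energy wave map into a closed manifold $\NN \subset \R^N$, with maximal forward time of existence $T_+$. Either $T_+ = \infty$ and $\Phi$ scatters as $t \to \infty$, or there are $t_n \to T_+$, $x_n \in \R^2$, $\lambda_n > 0$ and an open interval $I \ni 0$ such that the maps
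\[
\Phi^{(n)}(t,x) := \Phi(t_n + \lambda_n t, \, x_n + \lambda_n x)
\]
are defined on $I \times \R^2$ and converge strongly in $H^1_{\loc}(I \times \R^2; \R^N)$ to a Lorentz transform $\Psi$ of a nonconstant finite energy harmonic map $\psi : \R^2 \to \NN$.
\end{thm}

Here $\Psi = \psi \circ \pi \circ \Lambda$, where $\Lambda$ is a Lorentz transformation and $\pi(t,x) = x$. The map $\psi$ is smooth, as is every weakly harmonic $H^1_{\loc}$ map from the plane into a closed manifold \cite{Hel}. Theorem~\ref{t:st} is a deep result, which we do not reprove. It makes no reference to the degree, and the threshold it supplies is $\E[Q,0]$. The issue, in \cite{LO} and here, is to pass from $\E[Q,0]$ to $2\E[Q,0]$.

Let $\omega$ be the area form of $\NN$ and $A(\NN)$ its area. The energy density and the Jacobian of a smooth map $u : \R^2 \to \NN$ are
\[
e[u] := \tfrac12 |\nabla u|^2, \qquad J[u] := \omega(\p_1 u, \p_2 u).
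\]
Since $|J[u]| \le |\p_1 u| \, |\p_2 u|$, we have
\begin{equation} \label{eq:bog}
|J[u]| \le e[u].
\end{equation}
When $u$ has finite energy, its degree is given, as in \cite{LO}, by
\[
\deg(u) = \frac{1}{A(\NN)} \int_{\R^2} J[u] \, \ud x .
\]
Like the energy, the degree is invariant under translation and scaling, and it is conserved by smooth finite energy wave maps.\footnote{This standard fact holds because $\Phi^*\omega$ is closed, that is, $\p_t J[\Phi] = \p_1 \big(\omega(\p_t \Phi, \p_2 \Phi)\big) + \p_2 \big(\omega(\p_1 \Phi, \p_t \Phi)\big)$. For $\chi \in C_c^\infty(\R^2)$ with $\chi(0) = 1$, this gives $\big| \frac{\ud}{\ud t} \int \chi(x/R) J[\Phi(t)] \, \ud x \big| \le C R^{-1} \E[\Phi_0, \Phi_1]$. Integrate in $t$ and let $R \to \infty$.} Finally, set
\[
\E_* := \inf \{ \E[\psi, 0] : \psi : \R^2 \to \NN \text{ harmonic, nonconstant, of finite energy} \},
\]
with $\inf \emptyset = \infty$. By definition, $\E_* = \E[Q,0]$ for any ground state $Q$.

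\begin{thm}[Refined Threshold Theorem] {\rm \cite[Theorems 1.1 and 1.4]{LO}} \label{t:main}
Let $\NN$ be a closed oriented surface with any smooth Riemannian metric. If $(\Phi_0, \Phi_1)$ are smooth finite energy data with
\begin{equation} \label{eq:hyp}
\deg(\Phi_0) = 0 \quad \text{and} \quad \E[\Phi_0, \Phi_1] < 2 \E_*,
\end{equation}
then the wave map with these data is globally regular and scatters as $t \to \pm\infty$.
\end{thm}

The proof in \cite{LO} has two parts. The first extends the bubble to the sphere by the removable singularity theorem \cite{SU}, identifies it with a rational function by the theorem of Eells and Wood \cite{EW} and uniformization, and reads off its degree and energy. The second, \cite[Lemma 2.4]{LO}, proves that the pulled back area forms converge on bounded cylinders, estimates the energy inside and outside a large disc separately, and then enlarges the disc.

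The idea of the present proof is to measure the energy with the density $e + J$ in place of $e$. For a degree zero map the two densities have the same integral. On the bubble, $e + J \ge 2J$, so its signed area is counted twice. Since $e + J \ge 0$, Fatou's lemma allows us to discard everything except the bubble, and this replaces the second part. In place of the first part, we only need to know that $J[\psi] = \pm e[\psi]$ with a fixed sign. We prove this directly on the plane in Lemma~\ref{l:sign}.

\begin{rem}
The ingredients are classical. Up to a factor, $e \pm J$ are the holomorphic and anti-holomorphic energy densities, which go back to Lichnerowicz \cite{Lic} and underlie the energy bounds of Belavin and Polyakov \cite{BP} and Bogomolny \cite{Bog}. They are a standard tool for the harmonic map heat flow; see Topping \cite{Top} and Song and Waldron \cite{SW}. The conclusion of Lemma~\ref{l:sign} is well known, and its proof is the factorization of the Hopf differential used by Eells and Wood \cite{EW}, written in a moving frame. The idea that a bubble must be paid for twice in degree zero is that of \cite{LO} and, for equivariant maps, of C\^ote, Kenig, Lawrie and Schlag \cite{CKLS}. Our contribution is only the shorter route to the theorem.
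\end{rem}

\begin{rem}
In genus zero one has $\E_* = A(\NN)$, and in positive genus $\E_* = \infty$; see \cite[Corollaries 2.2 and 2.3]{LO}. These values play no role below. The threshold $2\E_*$ is sharp for the round sphere by \cite[Section 3.1]{CKLS}, and for every metric on the sphere by a recent result of Colbrook \cite[Corollary 1.4]{Col}.
\end{rem}

\subsection{Yang--Mills}
Lawrie and Oh also discussed a refined threshold conjecture for the Yang--Mills equation on $\R^{1+4}$. It has since been proved by Oh and Tataru \cite{OT}, with the help of the gap theorem of Gursky, Kelleher and Streets \cite{GKS}. In Section~\ref{s:ym}, which is not needed for Theorem~\ref{t:main}, we note that Fatou's lemma also gives the topological energy bound in that setting.

\section{Proof of the refined threshold theorem for wave maps} \label{s:wm}

Write $z = x^1 + i x^2$ and $\bar\p = \frac12(\p_1 + i \p_2)$. We extend the dot product of $\R^N$ complex \emph{bilinearly} to $\C^N$, and call a complex vector tangent (or normal) to $\NN$ if its real and imaginary parts are. We use Dolbeault's lemma \cite[Theorem 13.2]{For}: for every smooth $a : \C \to \C$ there is a smooth $w : \C \to \C$ with $\bar\p w = a$. No growth condition on $a$ or $w$ is involved.

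\begin{lem} \label{l:sign}
If $\psi : \R^2 \to \NN$ is a smooth finite energy harmonic map, then $J[\psi] \equiv e[\psi]$ or $J[\psi] \equiv -e[\psi]$.
\end{lem}

\begin{proof}
As $\R^2$ is contractible, $\psi^* T\NN$ has a smooth positively oriented orthonormal frame $(v_1, v_2)$. Put $a := \bar\p v_1 \cdot v_2$ and
\[
f_\pm := (\p_1 \psi - i \p_2 \psi) \cdot (v_1 \pm i v_2).
\]
If $\p_1 \psi = p v_1 + q v_2$ and $\p_2 \psi = r v_1 + s v_2$, then $f_\pm = (p \pm s) + i(\pm q - r)$ and $J[\psi] = ps - qr$. Hence
\begin{equation} \label{eq:f}
\tfrac12 |f_\pm|^2 = e[\psi] \pm J[\psi].
\end{equation}
The vector $\p_1\psi - i\p_2\psi$ is tangent, and its $\bar\p$-derivative $\frac12 \Delta \psi$ is normal. By orthonormality, the tangential part of $\bar\p(v_1 \pm i v_2)$ is $a v_2 \mp i a v_1 = \mp i a (v_1 \pm i v_2)$. The product rule therefore gives $\bar\p f_\pm = \mp i a f_\pm$. Choosing $w$ with $\bar\p w = a$, we obtain two entire functions
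\[
g_\pm := \exp(\pm i w) f_\pm .
\]
Their product $g_+ g_- = f_+ f_-$ is integrable by \eqref{eq:f} and \eqref{eq:bog}, so it vanishes by the mean value property on large discs. Thus one of the entire functions $g_\pm$ is identically zero, and the lemma follows from \eqref{eq:f}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By time reversal it suffices to consider $t \ge 0$. Suppose that the conclusion fails, and let $\Phi^{(n)}$, $\Psi$ and $\psi$ be given by Theorem~\ref{t:st}. Along a subsequence, $(\Phi^{(n)}, \nabla \Phi^{(n)}) \to (\Psi, \nabla \Psi)$ almost everywhere in $I \times \R^2$. By Fubini's theorem we may fix $t \in I$ such that $u_n := \Phi^{(n)}(t)$ and $u := \Psi(t)$ satisfy
\begin{equation} \label{eq:ae}
(u_n, \nabla u_n) \to (u, \nabla u) \quad \text{almost everywhere in } \R^2.
\end{equation}
Conservation and scale invariance of the degree and the energy give
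\begin{equation} \label{eq:cons}
\int_{\R^2} J[u_n] \, \ud x = 0, \qquad \int_{\R^2} e[u_n] \, \ud x \le \E[\Phi_0, \Phi_1].
\end{equation}

We have $u = \psi \circ L$, where $L(x) = \pi\Lambda(t,x)$. The affine map $L$ is invertible, since for $x \ne 0$ the vector $\Lambda(0,x)$ is spacelike and so has nonzero spatial part. A change of variables and Lemma~\ref{l:sign} now give
\[
\Big| \int_{\R^2} J[u] \, \ud x \Big| = \Big| \int_{\R^2} J[\psi] \, \ud x \Big| = \E[\psi, 0].
\]
Reversing the orientation of $\NN$ does not affect \eqref{eq:cons}, so we may assume that $\int J[u] \, \ud x = \E[\psi,0]$.

The functions $e[u_n] + J[u_n]$ are nonnegative by \eqref{eq:bog}, and converge almost everywhere to $e[u] + J[u]$ by \eqref{eq:ae}. Using \eqref{eq:bog}, Fatou's lemma and \eqref{eq:cons} in turn, we find
\begin{equation} \label{eq:chain}
\begin{split}
2 \E[\psi, 0] = \int_{\R^2} 2 J[u] \, \ud x
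&\le \int_{\R^2} \big( e[u] + J[u] \big) \, \ud x \\
&\le \liminf_{n \to \infty} \int_{\R^2} \big( e[u_n] + J[u_n] \big) \, \ud x
\le \E[\Phi_0, \Phi_1].
\end{split}
\end{equation}
Since $\psi$ is nonconstant, $\E[\psi, 0] \ge \E_*$, contrary to \eqref{eq:hyp}.
\end{proof}

\begin{rem}
For data of arbitrary degree, the same computation gives
\[
2 \E[\psi, 0] \le \E[\Phi_0, \Phi_1] + \sigma A(\NN) \deg(\Phi_0),
\]
where $\sigma = \pm 1$ is the sign of the degree of the bubble $\Psi(t)$. One uses $e + \sigma J$ in \eqref{eq:chain}, together with $\int J[u_n] \, \ud x = A(\NN)\deg(\Phi_0)$.
\end{rem}

\section{The topological energy bound for Yang--Mills} \label{s:ym}

Let $B$ be a smooth $\mathrm{SU}(2)$ connection on $I \times \R^4$ with curvature $F = F[B]$, and write $|X|^2 = \tr(X X^\dagger)$. The counterparts of $e$ and $J$ are
\[
\rho[B] := \sum_{0 \le \mu < \nu \le 4} |F_{\mu\nu}|^2, \qquad
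\kappa[B] := 2 \tr (F_{12} F_{34} - F_{13} F_{24} + F_{14} F_{23}),
\]
and $|\kappa| \le \rho$ by the Cauchy--Schwarz inequality. We normalize the energy at time $t$ as $\E[B](t) = \int_{\R^4} \rho[B] \, \ud x$. When it is finite, the second Chern number is $c_2[B](t) = \frac{1}{8\pi^2} \int_{\R^4} \kappa[B] \, \ud x$. Bounds of the following kind appear in \cite[Proposition 3.1]{LO} and \cite[Section 9]{OT}.

\begin{prop}
Let $B_n$ and $B$ be smooth $\mathrm{SU}(2)$ connections on $I \times \R^4$ with $F[B_n] \to F[B]$ in $L^2_{\loc}$. Suppose that $\E[B_n](t) \le E < \infty$ and $c_2[B_n](t) = 0$ for all $n$ and $t$. Then
\[
\E[B](t) + 8\pi^2 \big| c_2[B](t) \big| \le E \quad \text{for almost every } t \in I.
\]
\end{prop}

\begin{proof}
Along a subsequence, the curvatures converge almost everywhere on almost every time slice. On such a slice, Fatou's lemma gives $\int (\rho[B] \pm \kappa[B]) \, \ud x \le E$ for both signs. The sum of the two inequalities shows that $\E[B](t)$ is finite, and the stronger of the two is the claim.
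\end{proof}

\end{document}
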